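\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{thm*}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\eA}{\mathfrak{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\sgn}{\mathfrak{sgn}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\super}{$\Sigma$-super}
\newcommand{\val}[2]{\langle #1\mid #2\rangle}

\begin{document}

\title{The identities of the generalized supertrace and the finite basis property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ungraded identities of the free \super algebra with \super trace of Dor, Kanel-Belov and Vishne, over a commutative ring $C$. The four identities proposed in their preprint as a basis of the multilinear identities are not sufficient. We give six that are sufficient over every $C$, and compute the co-modules. If $2$ is invertible, the same six generate all identities, multilinear or not. If $2$ is not invertible, no finite basis exists. We also give an infinite basis in characteristic $2$, and describe the identities when $2$ is not a zero divisor. In particular the identities are determined over every integral domain.
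\end{abstract}

\maketitle

\section{Introduction and Notation}

Throughout, $C$ is a nonzero commutative ring with $1$, and algebras are associative and unital. We write $C\langle X,F\rangle$ for the free algebra with a linear self-map $F$ on a countable set $X$ of letters. Its monomials are built from $1$ and the letters by multiplying and by applying $F$, so $F$ may be nested, as in $F(xF(y)z)$. The \emph{degree} of a monomial counts occurrences of letters. A \emph{T-ideal} is an ideal stable under $F$ and under substitutions, and a set that generates it as a T-ideal is called a \emph{basis}. We abbreviate $F([a,b])$ to $F[a,b]$.

In characteristic zero, the identities of the Grassmann algebra $G$ follow from $[x,[y,z]]=0$, and its co-dimensions are $2^{n-1}$ \cite{KR}. The trace of matrices over $G$ is a supertrace; see \cite{Be1,Be2} for the related invariant theory. The axioms of a supertrace mention the grading, and it is natural to ask what remains of them when the grading is forgotten.

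Dor, Kanel-Belov and Vishne \cite{DKV} raised this question over an arbitrary ring. They constructed a generalized Grassmann algebra $\G$, with notions of \super algebra and \super trace that survive in characteristic $2$. Let $I\subseteq C\langle X,F\rangle$ be the T-ideal of identities of the free \super algebra with \super trace. Their theorem on $I$ asserts that its multilinear part is generated by
\begin{align}
F(F(x)y)&=F(x)F(y),\label{i1}\\
F(xF(y))&=F(x)F(y),\label{i2}\\
[x,F[y,z]]&=0,\label{i3}\\
[F(x),[F(y),z]]&=0.\label{i4}
\end{align}
We quote the arXiv version of \cite{DKV}, and have not compared this list with the journal version. The assertion needs a correction, because the standard form used in its proof omits the nested monomial $F(xF(y)z)$. We add
\begin{align}
F[x,[F(y),z]]&=0,\label{i5}\\
[x,F(1)]&=0,\label{i6}
\end{align}
and let $J$ be the T-ideal generated by \eqref{i1}--\eqref{i6}. Identity \eqref{i6} only reflects the presence of a unit. Identity \eqref{i5} does not follow from the others over any ring, with or without a unit (Proposition~\ref{prop:valid}).

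The co-modules of $I$ split according to the \emph{shape} of a monomial, which records the cyclic word, or necklace, enclosed by each $F$. Our first result settles the multilinear problem.

\begin{thm*}[Theorem~\ref{thm:multi}]
Over every ring, $I$ and $J$ have the same multilinear part. The co-module of a multilinear shape with $n\ge1$ letters and $r$ nonempty necklaces is a free $C$-module of rank $\sum_{i=0}^r\binom{n-1}{i}$.
\end{thm*}

For $r=n$ this is the rank $2^{n-1}$ found in \cite{DKV} for $\G$. Outside characteristic zero, multilinear identities need not determine the others. Our main result says exactly when they do.

\begin{thm*}[Theorems~\ref{thm:half} and~\ref{thm:main}]
If $2$ is invertible in $C$, then \eqref{i1}--\eqref{i6} form a basis of all of $I$. If $2$ is not invertible, then $I$ has no finite basis, and is generated neither by identities of bounded degree nor by multilinear identities.
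\end{thm*}

We then find the additional identities in the two principal cases.

\begin{thm*}[Theorems~\ref{thm:two} and~\ref{thm:sat}]
If $2C=0$, a basis of $I$ consists of \eqref{i1}--\eqref{i6}, the three identities \eqref{extra}, and the three infinite families \eqref{famA}--\eqref{famC}. If $2$ is not a zero divisor in $C$, then $f\in I$ if and only if $2^af\in J$ for some $a$.
\end{thm*}

The question that motivates the theorem of \cite{DKV} is which identities of a linear map allow it to be turned into a \super trace. We show that no identities do, even if the algebra may be enlarged (Corollary~\ref{cor:embed}).

Our standard form is written with noncommutative differential forms. The idea of describing the free superalgebra and its supertraces in this way comes from Connes--Cuntz \cite{CC} and Cuntz--Quillen \cite{CQ}, and forms were applied to the Grassmann identity by Feigin and Shoikhet \cite{FS}. The rule $[a,b]=\pd a\,\pd b$ underlying Section~\ref{sec:two} is Venkatesh's form of supercommutativity in characteristic $2$ \cite{Ve}; see also \cite{Ka}. The proofs use only the definitions and elementary properties of generalized signs from \cite{DKV}.

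\section{Generalized Supertraces and the Standard Form}

\subsection{Generalized Supertraces}

We recall the setting of \cite{DKV}. Let
\[
C[\e]=C[\theta,\e_1,\e_2,\dots]/(\theta^2-2,\ \e_i^2-\theta\e_i).
\]
The algebra $\G$ is generated over $C[\e]$ by $e_1,e_2,\dots$, with $e_je_i=(1-\e_i\e_j)e_ie_j$. The product $e_1\cdots e_n$ has zero annihilator in $C[\e]$, and permuting its factors multiplies it by the \emph{generalized sign} of the permutation.

For $g\in\Gamma=\Z_2^{\oplus\mathbb N}$ define $\e_g$ by $\e_0=0$, $\e_g=\e_i$ for the $i$-th basis vector, and
\[
\e_{g+h}=\e_g+\e_h-\theta\e_g\e_h .
\]
Then $\e_g^2=\theta\e_g$. The sign $1-\e_g\e_h$, denoted $\exp(\e_g\e_h)$ in \cite{DKV}, is bimultiplicative and has square $1$. These facts can be checked over $\Z$ by sending each $\e_i$ to $0$ or $\theta$. Such specializations separate the elements of $\Z[\e]$, and turn generalized signs into the usual signs of superalgebra.

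A \emph{\super algebra} is a $\Gamma$-graded $C[\e]$-algebra. For $a,b$ of degrees $g,h$, put $\{a,b\}=ab-(1-\e_g\e_h)ba$. A \emph{\super trace} is a graded $C[\e]$-linear self-map $F$ with
\[
\{F(a),b\}=0,\qquad F\{a,b\}=0,\qquad F(aF(b))=F(a)F(b).
\]
Thus $I$ consists of the polynomials that vanish for all \super traces. The identity map of $\G$ is a \super trace, and so is $\tr\otimes1$ on $T\otimes\G$ when $T$ has an ordinary trace. An ordinary superalgebra $S$ with supertrace also satisfies $I$: in $S\otimes C[\theta]$, give the odd part the degree $(1,0,\dots)$, and let $\e_1$ act as $\theta$ and the other $\e_i$ as $0$.

Define a linear operator $d$ by $da=\e_ga$ for $a$ of degree $g$. The definitions give, for all $a,b$,
\begin{equation}\label{drules}
\begin{gathered}
d(ab)=da\,b+a\,db-\theta\,da\,db,\qquad d^2=\theta d,\qquad dF=Fd,\\
d(da\,db)=0,\qquad [F(a),b]=dF(a)\,db,\qquad F[a,b]=F(da\,db).
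\end{gathered}
\end{equation}
We call the values of $F$ \emph{traces}. For a trace $s$ we have $[ds,db]=2\,ds\,db$, so $ds$ anticommutes with every $db$. Also $(ds)^2=[s,s]=0$.

\begin{prop}\label{prop:valid}
We have $J\subseteq I$. Identity \eqref{i5} is not a consequence of \eqref{i1}--\eqref{i4} and \eqref{i6}.
\end{prop}

\begin{proof}
Identity \eqref{i2} is an axiom, and \eqref{i1} follows from it by applying the sign twice. By \eqref{drules}, $d$ annihilates $F[y,z]$, $[F(y),z]$ and $F(1)$. The last two formulas of \eqref{drules} now give \eqref{i3}--\eqref{i6}.

The monomial $F(xF(y)z)$ has coefficient $1$ in \eqref{i5}. Consider a nonzero polynomial obtained from one of the other identities by substituting monomials, multiplying by monomials and applying $F$. Each of its monomials has the following feature.
\begin{itemize}
\item For \eqref{i1} and \eqref{i2}: two adjacent $F$'s, or an $F$ at one end of the argument of another.
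\item For \eqref{i3}: a factor $F(uv)$ with $u,v\neq1$, standing next to another factor.
\item For \eqref{i4}: two $F$'s, neither inside the other.
\item For \eqref{i6}: a factor $F(1)$.
\end{itemize}
The monomial $F(xF(y)z)$ has none of these.
\end{proof}

\subsection{Shapes}

A \emph{necklace} is a word up to rotation. To an occurrence of $F$ in a monomial, attach the possibly empty necklace formed by the letters for which it is the innermost enclosing $F$. The remaining letters form the \emph{outer word}. The \emph{shape} of the monomial is its outer word together with the multiset of its necklaces. For example, $xF(yF(z)u)v$ has outer word $xv$ and necklaces $yu$ and $z$. We call a polynomial \emph{homogeneous} if all its monomials have the same shape.

The group $\Aut M$ of a shape $M$ consists of the permutations of its letter positions that preserve the letters, fix the positions of the outer word, and respect the cyclic successor relation in the necklaces.

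Both $J$ and $I$ are spanned by homogeneous polynomials. For $J$, this holds because its generators are homogeneous. For $I$, substitute for each letter a sum of distinct graded generators of the free \super algebra with \super trace. Every substitution is a specialization of one of these. Different shapes remain different under it, and the defining relations of the free algebra preserve shapes. Hence each component of an identity is an identity.

In particular $I$ is closed under partial linearization. So the T-ideal generated by the identities of degree at most $n$ is spanned by the polynomials
\begin{equation}\label{conseq}
P\bigl(g(u_1,\dots,u_k)\bigr),
\end{equation}
where $g\in I$ is homogeneous of degree at most $n$, the $u_i$ are monomials, and $P$ is a monomial with one place left open. Similarly, $J$ is spanned by those in which $g$ is one of \eqref{i1}--\eqref{i6}.

\subsection{The Standard Form}

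We now work in $U=C\langle X,F\rangle/J$. Put $\lambda=F(1)$, and write $D_s=\ad s=[s,\cdot\,]$ for a trace $s$. By \eqref{i1} and \eqref{i2}, the derivation $D_s$ commutes with $F$. By \eqref{i4}, $D_sD_t=0$. By \eqref{i3}, the \emph{bracket} $[s,t]$ of two traces is a central trace, and $D_{F(w)}$ depends only on the necklace of the word $w$.

\begin{lem}\label{lem:rules}
Let $s,t$ be traces. Then
\begin{equation}\label{adF}
[F(a\,D_sb),c]=-F[a,b]\,D_sc,\qquad F(D_sa\,D_tb)=-[s,t]F[a,b].
\end{equation}
Moreover, $D_sa\cdot c\cdot D_tb$ and $F(u\,D_sa\,v)\cdot c\cdot D_tb$ change sign when $s$ and $t$ are interchanged.
\end{lem}

\begin{proof}
Modulo the center, $F(asb)\equiv sF(ba)\equiv F(ba)s$, so $F(aD_sb)\equiv-F[a,b]s$. This gives the first formula. The second follows from it, since $F(D_sa\,D_tb)=-[F(aD_tb),s]$.

Expanding $D_sD_t(ab)=0$ gives $D_sa\,D_tb=-D_ta\,D_sb$. Next, $F(aD_sb)t$ and $F(ta\,D_sb)$ differ by a central element. Their commutators with $c$ are therefore equal:
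\[
F(aD_sb)\,D_tc-F[a,b](D_sc)t=-F[ta,b]\,D_sc .
\]
By \eqref{i5}, $F[ta,b]=tF[a,b]+F(aD_tb)$. Since $t$ commutes with $D_sc$, we obtain $F(aD_sb)D_tc=-F(aD_tb)D_sc$. The general expressions reduce to these two cases through $D_sa\,v=D_s(av)-aD_sv$ and $c\,D_tb=D_t(cb)-D_tc\,b$.
\end{proof}

Let $\Omega$ be the free algebra on the letters $x$ and the marked letters $\pd x$, for $x\in X$. Its elements are called \emph{forms}, and the \emph{order} of a word in $\Omega$ is its number of marks. For a word $a$ in $X$, define $\pd a$ by the Leibniz rule. The forms of order $k$ without constant term are spanned by the products $a_0\,\pd a_1\cdots\pd a_k$ and, if $k\geq1$, $\pd a_1\cdots\pd a_k$. Here the $a_i$ are nonempty words in $X$.

\begin{dfn}
A \emph{symbol} is a formal product $\mu=F(\omega_1)\cdots F(\omega_r)\,\omega_0$, where $\omega_i$ is a form of order $k_i$, and $\omega_1,\dots,\omega_r$ have no constant term. Its \emph{order} is $k=\sum_{i\ge0}k_i$ and its \emph{weight} is $\sum_{i\ge1}(k_i+1)$.

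Let $s_1,\dots,s_q$ be traces of nonempty words, with $q-k$ even and nonnegative. The \emph{value} $\val{\mu}{s_1,\dots,s_q}\in U$ is obtained by replacing the $i$-th mark from the left by $D_{s_i}$, and multiplying by $[s_{k+1},s_{k+2}]\cdots[s_{q-1},s_q]$.
\end{dfn}

\begin{lem}\label{lem:span}
Values are antisymmetric in $s_1,\dots,s_q$, and they span $U$ over $C[\lambda]$.
\end{lem}

\begin{proof}
Consider two consecutive entries of the list. If they form a bracket, antisymmetry is clear. Otherwise write any bracket involved as $[s,t]=D_st=-D_ts$. Lemma~\ref{lem:rules} then applies, unless the two entries lie in different factors $F(\omega_i)$ and $F(\omega_j)$, $i<j$. In that case use \eqref{i1} to move all the factors from $F(\omega_i)$ to $F(\omega_{j-1})$ inside $F(\omega_j)$, and apply the lemma there.

Let $Z$ be the central subalgebra generated by $\lambda$ and the brackets of traces of words; $F$ is $Z$-linear. Let $A_0$ be the $Z$-algebra generated by all $x$ and $D_sx$, with $s$ the trace of a word, and let $A_1$ be the $Z$-algebra generated by $F(A_0)$. The values span $A_1A_0$, which contains $X$ and is stable under $F$. It remains to show that $A_0A_1\subseteq A_1A_0$.

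Let $a$ be a nonempty product of elements $x$ and $D_sx$. Then
\begin{equation}\label{zD}
\ad F(a)=zD_s,\qquad z\in A_1\text{ central}.
\end{equation}
Indeed, if $a$ is a word, take $z=1$ and $s=F(a)$. If $a=u\,D_sx\,v$, take $z=-F[vu,x]$, by \eqref{i3} and \eqref{adF}. Since $D_sA_0\subseteq A_0$, we get $A_0F(A_0)\subseteq A_1A_0$, and the claim follows by induction.
\end{proof}

\begin{lem}\label{lem:reduce}
Modulo values of symbols of smaller weight, the following hold.
\begin{enumerate}
\item[(a)] Interchanging adjacent factors $F(\omega),F(\omega')$ of orders $k,k'$ multiplies a value by $(-1)^{kk'}$.
\item[(b)] A value with a factor $F(\pd a_1\cdots\pd a_k)$ is zero.
\item[(c)] A factor $F(a_0\,\pd a_1\cdots\pd a_k)$ may be replaced by $(-1)^kF(a_k\,\pd a_0\cdots\pd a_{k-1})$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may take $\omega,\omega'$ to be words. By \eqref{zD}, the commutator of the two evaluated factors is $zz'[s,s']$. Here $z=1$ if $k=0$, and otherwise $z$ is the value of $F$ on a form of order $k-1$; likewise for $z'$. So the commutator lowers the weight by $2$. Restoring the order of the list of traces gives the sign.

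(b) For $k=1$ the factor evaluates to the bracket $[s,F(a_1)]$. For $k\ge2$, the product $D_{s_2}a_2\cdots D_{s_k}a_k$ equals $D_{s_2}b$, where $b=a_2D_{s_3}a_3\cdots D_{s_k}a_k$. So the factor evaluates to $-[s_1,s_2]F[a_1,b]$. In both cases the weight drops by $2$.

(c) Let $k\geq1$. Move $D_{s_k}a_k$ to the front by \eqref{i5}, write $D_{s_k}a_k\cdot a_0=D_{s_k}(a_ka_0)-a_kD_{s_k}a_0$, and apply (b). Reordering the $k$ traces contributes a further sign $(-1)^{k-1}$.
\end{proof}

A \emph{cut necklace} is a nonempty necklace with a set of $j\ge0$ distinguished gaps between consecutive letters, called \emph{cuts}. Its parity is that of $j-1$. If $j\geq1$, it is a tuple of blocks $(a_0,\dots,a_{j-1})$ up to rotation. It is \emph{degenerate} if $j\ge2$ is even and the tuple is fixed by a rotation through an odd number of blocks.

For each cut necklace $\nu$ with $j\geq1$, choose a tuple in which $a_0$ contains the greatest letter, and identify $\nu$ with the form $a_0\,\pd a_1\cdots\pd a_{j-1}$. Fix a total order on necklaces, and refine it to a total order on cut necklaces.

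\begin{dfn}
A value $\val{F(\nu_1)\cdots F(\nu_r)\,\omega_0}{F(w_1),\dots,F(w_q)}$ is \emph{standard} if:
\begin{itemize}
\item $\omega_0$ is a word in $\Omega$;
\item $\nu_1\le\dots\le\nu_r$ are nondegenerate cut necklaces, each with at least one cut, and no odd one is repeated;
\item $w_1<\dots<w_q$ are nonempty necklaces, which we regard as having no cuts.
\end{itemize}
A \emph{standard element} is a standard value times a power of $\lambda$.
\end{dfn}

\begin{prop}\label{prop:standard}
Standard elements span the multilinear part of $U$. If $2$ is invertible, they span $U$.
\end{prop}

\begin{proof}
Use induction on the weight. By Lemmas~\ref{lem:span} and~\ref{lem:reduce}, it suffices to treat values that are standard except for a degenerate $\nu_i$, a repeated odd $\nu_i$, or a repeated $w_i$. These do not occur in multilinear shapes. In general, each of them is congruent to its own negative modulo smaller weight.
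\end{proof}

\section{Bases of Identities and Co-modules}

\subsection{The Case Where $2$ is Invertible}

\begin{thm}\label{thm:half}
If $2$ is invertible in $C$, then $I=J$, and the standard elements form a $C$-basis of $C\langle X,F\rangle/I$.
\end{thm}

We will evaluate the standard elements in the free superalgebra with supertrace. Let $Q$ be the free algebra on letters $x$ and $\bar x$, graded by the automorphism $a\mapsto\bar a$ that exchanges them. Think of its words as words in $X$ with two colors. Let $H=H_0\oplus H_1$ be the quotient of $Q$ by the span of the supercommutators.

\begin{lem}\label{lem:H}
The module $H$ is free. A basis consists of the class of $1$ and of elements $[\nu]$, one for each nondegenerate cut necklace $\nu$, of the same parity as $\nu$.

The two components in $H$ of a nonempty colored word are found as follows. Cut wherever adjacent letters have different colors. Then either cut or do not cut between the last letter and the first. The two resulting cut necklaces $\nu$ each contribute $\pm[\nu]$, or $0$ if degenerate.
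\end{lem}

\begin{proof}
We have
\[
H_1=Q/\operatorname{span}\{a+\bar a,\ ab-ba\},\qquad
H_0=Q/\operatorname{span}\{a-\bar a,\ ab-\bar ba\}.
\]
A colored necklace is determined, up to reversing the colors, by the gaps at which the color changes, and these form an arbitrary set of even size. Its class in $H_1$ vanishes exactly when a rotation reverses the colors, which is degeneracy. The empty word vanishes in $H_1$.

For $H_0$, cut the closing gap when the first and last letters have the \emph{same} color. The number of cuts is then odd. The resulting cut necklace is a complete invariant of the word under the moves $a\mapsto\bar a$ and $ab\mapsto\bar ba$, and these moves introduce no signs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $S$ be the graded tensor product of the free supercommutative algebra on $H$ with $Q$. Sending $p\otimes a$ to $p$ times the class of $a$ defines a supertrace $F$ on $S$. By Proposition~\ref{prop:standard}, it suffices to show that the standard elements are independent when evaluated at $x\in Q$.

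For a word $w$ in $X$, normalize $[w]$ to be the odd part of $F(w)$. Then
\[
D_{F(w)}a=[w](a-\bar a),\qquad [F(w),F(w')]=2[w][w'].
\]
In a standard value, move all the $[w_i]$ to the left. Each element that is passed gets barred. Thus a factor $F(\nu)$, with $\nu=a_0\,\pd a_1\cdots\pd a_k$, becomes
\[
\pm F\bigl(a_0^*(a_1-\bar a_1)\cdots(a_k-\bar a_k)\bigr),\qquad a_0^*\in\{a_0,\bar a_0\}.
\]
By Lemma~\ref{lem:H}, this is $\pm[\nu]$ plus terms with fewer cuts, since only the alternating coloring of the blocks can produce all $k+1$ cuts.

The word $\omega_0$ becomes, up to sign, an element $\tilde\omega_0\in Q$ depending only on $\omega_0$: each $\pd x$ is replaced by $x-\bar x$, and each $x$ by $x$ or $\bar x$. Expand in the even and odd generators $(x\pm\bar x)/2$. The term of $\tilde\omega_0$ with fewest odd generators has an invertible coefficient, and has odd generators exactly at the marks. So the $\tilde\omega_0$ are independent.

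The part of a standard element with the most cuts is therefore a unit times
\[
\lambda^a[w_1]\cdots[w_q][\nu_1]\cdots[\nu_r]\otimes\tilde\omega_0 .
\]
These products are linearly independent in $S$.
\end{proof}

\subsection{The Multilinear Identities}

\begin{thm}\label{thm:multi}
Over every ring $C$, the multilinear parts of $I$ and $J$ coincide. Let $M$ be a multilinear shape with $n\geq1$ letters and $r$ nonempty necklaces. The component of shape $M$ of $C\langle X,F\rangle/I$ is free on the standard elements of that shape, and has rank $\sum_{i=0}^r\binom{n-1}{i}$.
\end{thm}

The prime $2$ requires a separate calculation. Let $G^+=\G/\theta\G$ over $\Ft$, with $F$ the identity map, and put $\Lambda_\ell=\Ft[\e_1,\dots,\e_\ell]/(\e_i^2)$. For a word $a$ in the $e_i$, let $\e_a$ be the sum of the corresponding $\e_i$. Then $\e_a^2=0$ and $ab=(1+\e_a\e_b)ba$, and $da=\e_aa$ is central.

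Consider the necklace $x_1\cdots x_\ell$, with $x_\ell$ its greatest letter. Number its gaps $0,\dots,\ell-1$, so that gap $j$ precedes $x_{j+1}$. For a nonempty set $K$ of cuts, with blocks $a_0,\dots,a_k$, define $v_K\in\Lambda_\ell$ by
\[
a_0\,da_1\cdots da_k=v_K\,e_1\cdots e_\ell\qquad\text{at }x_i=e_i .
\]
Put $v_\emptyset=E=\e_1+\dots+\e_\ell$.

\begin{lem}\label{lem:vK}
The elements $v_K$ form a basis of $\Lambda_\ell$, and $Ev_K$ is homogeneous of degree $|K|$ (possibly zero).
\end{lem}

\begin{proof}
Put $p_j=\e_1+\dots+\e_j$ and $p_K=\prod_{j\in K}p_j$. The elements $p_1,\dots,p_{\ell-1},E$ are square-zero generators of $\Lambda_\ell$, and $p_0=0$. For $K=\{j_0<\dots<j_k\}$, let $\delta_K=\prod_{i=1}^k(p_{j_i}+p_{j_{i-1}})$. The word $a_0\cdots a_k$ starts at the gap $j_k$, so
\[
v_K=(1+Ep_{j_k})\delta_K=\delta_K+Ep_K .
\]
This also holds for $K=\emptyset$, with $\delta_\emptyset=0$. If $0\in K$, then $v_K=p_{K\setminus\{0\}}$. If $0\notin K$, then $v_K$ is $Ep_K$ plus a polynomial in $p_1,\dots,p_{\ell-1}$. Hence the $v_K$ form a basis. Finally, $Ev_K=E\delta_K$.
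\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
For $f$ of shape $M$, evaluate in $\G$ with $F$ the identity map, and write $f(e_1,\dots,e_n)=\sgn(f)\,e_1\cdots e_n$. The map $\sgn$ vanishes on identities. So it suffices to prove that the signs of the standard elements of shape $M$ are independent. They are defined over $\Z$, and lie in a free $\Z$-module of finite rank. If they are independent modulo every prime, they form a basis of a direct summand, and so stay independent over $C$.

Let $p$ be odd, and suppose $\sgn(f)=0$ modulo $p$. In a superalgebra with supertrace, two monomials of shape $M$ with even or odd arguments differ by the usual sign of the permutation relating their letters. This is a specialization of the generalized sign. So $f$ vanishes in the algebra $S$ above, and independence follows from the proof of Theorem~\ref{thm:half}.

For $p=2$, evaluate in $G^+$, where $D_sa=ds\,da$. Each central factor $dw_i$ can be moved to the place of $w_i$ in the fixed order on necklaces. So, up to a unit depending only on $M$, the sign of a standard element is
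\begin{equation}\label{prodsign}
\prod_{i\in K_0}\e_i\cdot v_{K_1}\cdots v_{K_r}.
\end{equation}
Here $K_0$ is the set of marked letters of the outer word, and $K_1,\dots,K_r$ are the sets of cuts. The factors involve disjoint variables, so Lemma~\ref{lem:vK} gives independence.

For the rank, note that the difference $q-k$ in the definition of a value is
\begin{equation}\label{cost}
q-k=r-(|K_0|+|K_1|+\dots+|K_r|).
\end{equation}
There are $n$ places for marks and cuts altogether. So the number of standard elements is $\binom nr+\binom n{r-2}+\cdots=\sum_{i=0}^r\binom{n-1}i$.
\end{proof}

\begin{cor}\label{cor:aut}
If $g\in I$ has shape $M$, then $|\Aut M|\,g\in J$, and $2^ag\in J$ for some $a$.
\end{cor}

\begin{proof}
Give distinct names to the letter positions of $M$, obtaining a multilinear shape $\tilde M$. Each monomial of shape $M$ has $|\Aut M|$ lifts of shape $\tilde M$. The sum of all lifts of $g$ is a component of its full linearization, so it lies in $J$. Restoring the old names gives $|\Aut M|\,g$. The second claim is Theorem~\ref{thm:half} over $C[1/2]$.
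\end{proof}

\begin{cor}\label{cor:embed}
Over every $C$, there is an algebra with a linear map that satisfies all of $I$, but does not embed in a \super algebra so that the map extends to a \super trace.
\end{cor}

\begin{proof}
Put $s=F(x_1)$ and $t=F(x_2)$, and let $A$ be the quotient of $C\langle X,F\rangle/I$ by the ideal generated by $[s,t]$. This ideal is stable under $F$, since $[s,t]$ is a central trace. For a \super trace, \eqref{drules} gives $[s,x_3][t,x_4]=-[s,t]\,dx_3\,dx_4$. So an embedding would force $[s,x_3][t,x_4]=0$ in $A$. But in this shape the ideal is spanned by $[s,t]x_3x_4$, and the two elements are distinct standard elements, up to sign.
\end{proof}

\subsection{The Finite Basis Property}

\begin{thm}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item[(a)] $2$ is invertible in $C$;
\item[(b)] $I=J$;
\item[(c)] $I$ is generated by multilinear identities;
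\item[(d)] $I$ has a finite basis;
\item[(e)] $I$ is generated by identities of bounded degree.
\end{enumerate}
\end{thm}

The obstruction is the following sequence. For odd $m\geq3$, put
\[
\varphi(y)=F\bigl[x_1,\ x_2\,[F(y_3),x_3]\cdots[F(y_m),x_m]\bigr],\qquad h_m=\varphi(y)\,\varphi(z).
\]

\begin{lem}\label{lem:hm}
We have $h_m\in I$.
\end{lem}

\begin{proof}
Put $s_i=F(y_i)$. The product $c=[s_3,x_3]\cdots[s_m,x_m]$ satisfies $dc=0$, so
\[
\varphi(y)=F(dx_1\,dx_2\,c)=\pm ds_3\cdots ds_m\,F(dx_1\cdots dx_m).
\]
Since $m-1$ is even, $d$ annihilates $dx_2\cdots dx_m$. Therefore $F(dx_1\cdots dx_m)=dt$, where $t=F(x_1\,dx_2\cdots dx_m)$. Thus $h_m$ is a multiple of $(dt)^2=0$.
\end{proof}

Suppose that $2$ is not invertible, and let $\Bbbk$ be a residue field of $C$ of characteristic $2$. The shape $M$ of $h_m$ has an empty outer word, two necklaces $x_1\cdots x_m$, and $2m-4$ necklaces of length one. Priming the letters of one long necklace gives a multilinear shape $\tilde M$. Each monomial of shape $M$ has two lifts to $\tilde M$, exchanged by the involution $\iota\colon x_i\leftrightarrow x_i'$.

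For $f$ of shape $\tilde M$, evaluate in $\Bbbk\otimes G^+$ and write the result as $\chi(f)\,WW'Y$. Here $W=e_1\cdots e_m$, $W'=e_1'\cdots e_m'$, and $Y$ is the product of the remaining generators. Let $\psi(f)\in\Bbbk$ be the coefficient in $\chi(f)$ of the product of all the variables $\e$ belonging to $\tilde M$.

\begin{lem}\label{lem:psi}
We have $\psi\iota=\psi$, so $\psi$ descends to the polynomials of shape $M$. There it vanishes on $J$, and $\psi(h_m)=1$.
\end{lem}

\begin{proof}
Put $E=\e_W$ and $E'=\e_{W'}$. Then $\chi(\iota f)=(1+EE')\,\iota\chi(f)$. So we must show that the top coefficient of $EE'\chi(f)$ is zero, and we may take $f$ standard. Order the necklaces as in $WW'Y$, so that $\chi(f)$ is given by \eqref{prodsign}. By Lemma~\ref{lem:vK}, a nonzero top coefficient requires $m$ cuts in each long necklace. But by \eqref{cost} there are at most $r=2m-2$ cuts.

An element \eqref{conseq} of shape $M$, with $g$ one of \eqref{i1}--\eqref{i6}, lifts to an element of $J$ by priming letters in $P$ and the $u_i$. So $\psi$ vanishes on $J$. Finally, in a lift of $h_m$, each letter contributes its own $\e$ as a factor, and so $\psi(h_m)=1$.
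\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:half} gives (a)$\Rightarrow$(b), Theorem~\ref{thm:multi} gives (b)$\Leftrightarrow$(c), and (b)$\Rightarrow$(d)$\Rightarrow$(e) is clear. Suppose (a) fails. We show that if $2m>n+2$, then $\psi$ vanishes on every $f=P(g(u_1,\dots,u_k))$ of shape $M$ with $g\in I$ homogeneous of degree at most $n$. Then $h_m$ does not follow from the identities of degree at most $n$, so (e) fails.

The shape $M$ has no empty necklace, so any $u_i$ without letters equals $1$, and can be absorbed into $g$. If the $i$-th variable is repeated in $g$, then $u_i$ is multilinear in some of $x_1,\dots,x_m$. So $u_i$ is either a word, or $F$ of a rotation of $x_1\cdots x_m$. In the second case absorb this $F$ into $g$, which does not change its degree. We may thus assume that repeated variables are replaced by nonempty words.

If the shape of $g$ has no nontrivial automorphism, then $g\in J$ by Corollary~\ref{cor:aut}, and $\psi(f)=0$.

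Otherwise take such an automorphism. It moves only positions of repeated variables, and in each necklace it moves all positions or none. By moving the substituted words along, it induces a nontrivial automorphism of $M$. This must be the exchange of the two long necklaces. So all $2m$ occurrences of the $x_i$ lie in at most $n$ copies of the words $u_i$.

In a lift of a monomial of $f$, each such copy is a cyclic interval of $W$ or $W'$. Split the at most two intervals that pass over the end of $W$ or $W'$. Now both the evaluated monomial and $WW'Y$ are products of the same intervals, at most $n+2$ of them, and the letters of $Y$. Hence $\chi$ of the monomial is a polynomial in the sums $\e_a$ of these intervals and the variables of $Y$. Since $\e_a^2=0$, its degree in the $\e_i,\e_i'$ is at most $n+2<2m$. So $\psi$ vanishes on every monomial of $f$.
\end{proof}

\section{The Identities in Characteristic $2$}\label{sec:two}

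\subsection{Cyclic Forms}

We work over $\Ft$; all statements extend by scalars to any $C$ with $2C=0$. Extend $\pd$ to a derivation of $\Omega$ with $\pd^2=0$. Let $N$ be the span of the forms $[\omega,\omega']+\pd\omega\,\pd\omega'$, and let $V$ be the space of forms without constant term, modulo $N$. The operator $\pd$ acts on $V$. The space $V$ is graded by the parity of the order, and it is the direct sum of finite-dimensional spaces $V_w$, indexed by the underlying necklaces $w$.

Let $V^+\subseteq V$ be the image of the forms of positive order, and put $V^c=V^+\cap\ker\pd$. Let $\Omega_k$ be spanned by the nonempty words of orders $k,k-2,\dots$. For $v\in\Omega_k$ and a tuple $y$ of $k$ new letters, define by linearity
\[
v(y)=\val{F(v)}{F(y_1),\dots,F(y_k)} .
\]

\begin{thm}\label{thm:two}
If $2C=0$, then $I$ is generated by \eqref{i1}--\eqref{i6}, the identities
\begin{equation}\label{extra}
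[F(x^2),y]=0,\qquad [F(x),y][F(x),z]=0,\qquad F(u[F(x),y])\,[F(x),z]=0,
\end{equation}
and the following, for all $k\geq0$ and $v\in\Omega_k$:
\begin{align}
v(y)&=0&&\text{if $v\in N$,}\label{famA}\\
v(y)\,v(y')&=0&&\text{if the class of $v$ lies in $V^c$,}\label{famB}\\
v(y)\,v(y')\,v(y'')\,v(y''')&=0&&\text{if the class of $v$ lies in $V^+$.}\label{famC}
\end{align}
\end{thm}

For instance, $v=[x_1,x_2]$ in \eqref{famB} gives $(F[x_1,x_2])^2=0$. The conditions on $v$ are linear, and are checked in the finite-dimensional spaces $V_w$.

Let $T$ be the free algebra with an ordinary central trace on the \emph{plain} letters $x$ and the \emph{indexed} letters $x^{(j)}$. It is the tensor product of a free algebra with the polynomial ring on the traces of necklaces. We use the substitution
\begin{equation}\label{test}
x\longmapsto x\otimes1+\sum_jx^{(j)}\otimes e_{x,j}\ \in\ T\otimes G^+,\qquad F=\tr\otimes1,
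\end{equation}
with distinct generators $e_{x,j}$ and sufficiently many indices $j$. Since $\theta=0$ here, $d$ is a derivation. By \eqref{drules}, we can evaluate forms with $\pd=d$, and $F$ then factors through $V$.

A \emph{test coefficient} is the coefficient in $G^+$ of a monomial of $T$ in which each necklace is entirely plain or entirely indexed, the outer word is indexed, and no indexed letter is repeated.

Let $w=u^m$ have length $\ell$, where $u$ is not a proper power. Identify the forms with underlying word $w$ with $\Lambda_\ell$, letting $\e_i$ mark the $i$-th letter. Then $\pd$ is multiplication by $E$. The group $\Z_m$ of rotations of $w$ acts on $\Lambda_\ell$ by permuting the variables and multiplying by the generalized sign. Give the letters of $w$ distinct indices, obtaining a word $\tilde w$. For $v\in V_w$, write the coefficient of $\tr(\tilde w)$ in $F(v)$ as $L(v)e_{\tilde w}$, where $e_{\tilde w}$ is the corresponding word in $G^+$ and $L(v)\in\Lambda_\ell$.

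\begin{lem}\label{lem:norm}
The map $\Lambda_\ell\to V_w$ is onto, and its composite with $L$ is the norm $\sum_{\pi\in\Z_m}\pi$. The map $L$ is injective, and $L(\pd v)=EL(v)$.
\end{lem}

\begin{proof}
The relations $N$ allow us to rotate a word $ab$ to $ba$, at the cost of the sign $1+\e_a\e_b$. So $V_w$ is a quotient of the coinvariants of $\Z_m$ on $\Lambda_\ell$. Exactly $m$ indexings of $w$ give the necklace $\tilde w$, and their contributions add up to the norm. The last formula follows from $dF=Fd$.

The norm is injective on the coinvariants of a projective module, so it remains to show that $\Lambda_\ell$ is projective over $\Ft[\Z_m]$. This is automatic for odd $m$. For even $m$, it suffices to show that it is free over the subgroup of order $2$, as one sees from the Jordan blocks of the Sylow $2$-subgroup. That subgroup acts on $\Lambda_{\ell/2}\otimes\Lambda_{\ell/2}$ by
\begin{equation}\label{swap}
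a\otimes b\longmapsto b\otimes a+\pd b\otimes\pd a .
\end{equation}
Choose a basis of $\Lambda_{\ell/2}$ of the form $\{a_i,\pd a_i\}$. The blocks with indices $(i,j)$ and $(j,i)$, $i\ne j$, are exchanged. The block $(i,i)$ is free on $a_i\otimes a_i$ and $a_i\otimes\pd a_i$.
\end{proof}

\begin{lem}\label{lem:hold}
The identities \eqref{extra}--\eqref{famC} belong to $I$.
\end{lem}

\begin{proof}
Let $\eA$ be a \super algebra with \super trace. In it $\theta^2=0$, but $\theta$ need not vanish. Form $\eA\oplus\kappa\eA$, with
\[
\kappa^2=1,\qquad a\kappa=\kappa(a-\theta\,da),\qquad F(\kappa a)=\kappa F(a).
\]
Give $\kappa$ a new degree, adjoined to $\Gamma$, whose $\e$ is $\theta$. Since $1-\theta^2=1$, the element $\kappa$ \super commutes with everything, including itself. So $F$ is still a \super trace, and \eqref{drules} holds.

Put $\pd=\kappa d$. By \eqref{drules}, $\pd$ is a derivation commuting with $F$, with $\pd^2=0$ and $\pd a\,\pd b=da\,db$. Hence $F$, evaluated on forms, factors through $V$. For a trace $s$ we have $[s,a]=\pd s\,\pd a$, and $\pd s$ is central with square zero. Consequently
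\begin{equation}\label{valtwo}
\val{\mu}{s_1,\dots,s_q}=\pd s_1\cdots\pd s_q\cdot\mu .
\end{equation}
This proves \eqref{famA}. It also proves \eqref{extra}, since $\pd F(x^2)=F[\pd x,x]=0$.

It remains to show, for $v$ of a fixed parity, that $F(v)^2=0$ if $v\in V^c$, and that $F(v)^4=0$ if $v\in V^+$. Split the arguments into graded components and treat these as new letters. This preserves $V^+$ and $V^c$. Decompose $v=\sum v_w$ by necklaces. Then
\[
F(v)^2=\sum_wF(v_w)^2+\sum_{w<w'}\pd F(v_w)\,\pd F(v_{w'}).
\]
All these terms are traces annihilated by $\pd$, hence central. The terms of the second sum have square zero, and vanish if $v\in V^c$. So we may assume that $v\in V_w$, where $w=u^m$ and the letters of $w$ take values of degrees $g_1,\dots,g_\ell$.

Represent $v$ by $p\in\Lambda_\ell$ without constant term, and let $p_1$ be the linear part of $p$. Then $F(v)=\kappa^k\gamma F(w)$, where $\gamma\in\Ft[\e]$ is congruent to $p(\e_{g_1},\dots,\e_{g_\ell})$ modulo $\theta$. Squaring is additive in $\Ft[\e]$, and $\theta^2=0$, so
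\[
\gamma^2=\theta\,p_1(\e_{g_1},\dots,\e_{g_\ell}).
\]
Thus $\gamma^4=0$, and $F(v)^4=0$.

Now suppose $\pd v=0$. Then $EL(v)=0$, so the linear part of $L(v)$ is $cE$ for some $c\in\Ft$. By Lemma~\ref{lem:norm}, the coefficients of $p_1$ then add up to $c$ on each orbit of $\Z_m$. The degrees $g_i$ are constant on these orbits, so $\gamma^2=c\,\theta\e_h$, where $h$ is the degree of $u$. If $m$ is odd, then $\theta\e_hF(w)^2=\{F(w),F(w)\}=0$. If $m$ is even, then $\theta\e_hF(w)=F\{u,u^{m-1}\}=0$. In both cases $F(v)^2=0$.
\end{proof}

\subsection{Restricted Monomials}

Choose an ordered basis of $V$, compatible with the necklaces and the parity, that contains bases of $V^c$ and of $V^+$. Put the elements outside $V^+$ first. An ordered product $F(v_1)\cdots F(v_r)$ of basis elements is \emph{restricted} if each element of $V^c$ occurs at most once, and each element of $V^+$ at most three times.

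\begin{lem}\label{lem:indep}
Consider the elements $\lambda^a\rho\,\omega_0$, with $\rho$ restricted and $\omega_0$ a word in $\Omega$. Under \eqref{test}, every nontrivial linear combination of them has a nonzero test coefficient.
\end{lem}

\begin{proof}
Suppose that all the test coefficients vanish. We may assume that all terms have the same shape. For each necklace $w$, exactly one basis element of $V_w$ lies outside $V^+$. It contributes the plain trace $\tr(w)$, whereas elements of $V^+$ contribute no plain trace. Take the terms with the most factors outside $V^+$, and extract a monomial in plain traces of that length. Different words $\omega_0$ contribute different monomials in a separate set of variables $\e$, so they can also be separated.

We are thus reduced to restricted monomials in a basis of $V^+$, with a fixed multiset of necklaces, and to coefficients of products $\tr(\tilde w_1)\cdots\tr(\tilde w_r)$ with no repeated indexed letter.

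The number of these restricted monomials does not depend on the basis. Neither does the span of their values in $T\otimes G^+$. Indeed, they span all the products with these necklaces: the rule $[F(v),F(v')]=F(\pd v)F(\pd v')$ sorts the factors, by induction on the number of factors outside $V^c$, and the proof of Lemma~\ref{lem:hold} bounds the exponents. So we may choose the basis conveniently. Write $V^+$ as a direct sum of $\pd$-stable blocks $B_i$, each with basis either $\{v,\pd v\}$, or $\{b\}$ where $\pd b=0$. Order the basis block by block.

Let $S_r$ act on $V^{\otimes r}$, with adjacent transpositions acting by \eqref{swap}. Interchanging two words $e_{\tilde w}$, $e_{\tilde w'}$ gives the sign $1+EE'$, and $L\pd=EL$. Hence the coefficient of $\tr(\tilde w_1)\cdots\tr(\tilde w_r)$ in $F(v_1)\cdots F(v_r)$ is obtained by applying $L\otimes\dots\otimes L$ to the corresponding component of the symmetrization
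\[
\sum_{\pi\in S_r}\pi(v_1\otimes\dots\otimes v_r).
\]
By Lemma~\ref{lem:norm}, it suffices to prove that these symmetrizations are independent.

Monomials with different numbers $r_i$ of factors from the blocks $B_i$ lie in different direct summands. For fixed $r_i$, the component of the symmetrization in $\bigotimes_iB_i^{\otimes r_i}$ is the tensor product of the symmetrizations in the blocks. So it suffices to treat one block, and only $B=\operatorname{span}\{v,\pd v\}$ needs attention. Identify $B^{\otimes r}$ with $\Lambda_r$, and let $\sigma_i$ be the elementary symmetric functions in the $\e_j$. The restricted monomials symmetrize as follows:
\[
\begin{array}{c|cccc}
r&1&2&3&4\\\hline
v^r&1&\sigma_2&\sigma_2&\text{(not restricted)}\\
v^{r-1}\pd v&\sigma_1&\sigma_1&\sigma_3&\sigma_3
\end{array}
\]
The first row lists the sums of all generalized signs. An entry of the second row is the sum over $i$ of $\e_i$ times the symmetrization of $v^{r-1}$ in the other variables. Each column is independent.
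\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $U'$ be the quotient of $U$ by the listed identities, which are valid by Lemma~\ref{lem:hold}. In $U'$, a value vanishes if its list contains the trace of a square, by the first identity of \eqref{extra}. It also vanishes if its list has a repeated entry. This follows from the other two identities of \eqref{extra}, by the reductions used for antisymmetry in Lemmas~\ref{lem:rules} and~\ref{lem:span}.

Let $V_{(k)}$ be the image of $\Omega_k$ in $V$, and put $V_{(-1)}=\pd V_{(0)}$. For $w=u^m$ we have $L(\pd w)=mE$. So $V_{(-1)}$ has as a basis the elements $\pd w$, for the necklaces $w$ that are not squares.

Any two flags in a finite-dimensional space have a common adapted basis. So we can choose the basis of $V$ to be adapted both to $V^c\subseteq V^+$ and to the filtration $V_{(k)}$, for each necklace and parity. Define the \emph{level} of a basis element as the least $k$ for which it lies in $V_{(k)}$. If the level is $k\geq0$, fix a representative in $\Omega_k$.

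We claim that $U'$ is spanned over $\Ft[\lambda]$ by the elements
\begin{equation}\label{last}
\val{F(v_1)\cdots F(v_r)\,\omega_0}{F(w_1),\dots,F(w_q)}
\end{equation}
in which $F(v_1)\cdots F(v_r)$ is restricted, the $v_i$ have nonnegative levels, $\omega_0$ is a word, and $w_1<\dots<w_q$ are not squares. Here $v_i$ stands for its representative, and its level serves as its order.

Use Lemma~\ref{lem:span} and induction on the weight. The order of the list is immaterial, so a factor $F(\omega)$ of order $k$ may be evaluated separately, on $k$ entries of the list. By \eqref{famA}, we may replace $\omega$ by a combination of representatives of basis elements of level at most $k$, using $\pd w$ in level $-1$. Those of smaller level give smaller weight; for level $-1$ this is Lemma~\ref{lem:reduce}(b). Lemma~\ref{lem:reduce}(a) then sorts the factors, and \eqref{famB} and \eqref{famC} remove the products that are not restricted. This proves the claim.

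By \eqref{valtwo}, the element \eqref{last} evaluates under \eqref{test} to
\[
F(\pd w_1)\cdots F(\pd w_q)\,F(v_1)\cdots F(v_r)\,\omega_0 .
\]
The $F(\pd w_i)$ are central, so these are distinct elements of the kind treated in Lemma~\ref{lem:indep}. They are therefore independent modulo $I$.
\end{proof}

The proof shows also that a polynomial over $\Ft$ is an identity as soon as all its test coefficients vanish.

\subsection{Rings Without $2$-torsion}

\begin{thm}\label{thm:sat}
If $2$ is not a zero divisor in $C$, then $f\in I$ if and only if $2^af\in J$ for some $a\geq0$.
\end{thm}

The free \super algebra with \super trace has torsion even over $\Z$, so the factor $2^a$ cannot simply be cancelled.

\begin{lem}\label{lem:tors}
Let $\eA$ be the free \super algebra with \super trace over $\Z$. Every torsion element of $\eA$ is annihilated by $2$.
\end{lem}

\begin{proof}
As a $\Z[\e]$-module, $\eA$ is presented by the monomials in its graded generators, with relations $P=\beta P'$. Here $\beta$ is the generalized sign of the permutation of letters that takes the monomial $P$ to $P'$. So $\eA$ is a direct sum of modules $\Z[\e]/\mathfrak a$, where $\mathfrak a$ is generated by elements $1-\beta$, with $\beta$ the sign of a permutation that only permutes equal letters.

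A transposition of two letters of degree $g$ has sign $1-\theta\e_g$, and $(1-\theta\e_g)(1-\theta\e_h)=1-\theta\e_{g+h}$. Hence $\mathfrak a=\theta\mathfrak b$, where $\mathfrak b$ is generated by the $\e_h$ for $h$ in a finite subgroup of $\Gamma$. Automorphisms of $\Gamma$ act on $\Z[\e]$ by permuting the $\e_g$, so we may assume that $\mathfrak b=(\e_1,\dots,\e_k)$. Then $\Z[\e]/\mathfrak b$ is torsion free, and $\mathfrak b/\mathfrak a$ is annihilated by $\theta^2=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
One direction is Corollary~\ref{cor:aut}. For the other, each homogeneous component of $U$ over $\Z$ is a finitely generated abelian group, and its torsion is $2$-primary by Theorem~\ref{thm:half}. So the $2$-power torsion of $U$ over $C$ is spanned by the torsion of $U$ over $\Z$, and we may assume that $C=\Z$.

Let $2^af\in J$. Make the substitution \eqref{test} over $\Z$, with $\G$ in place of $G^+$. Each test coefficient of $f$ lies in a module $\Z[\e]e_{i_1}\cdots e_{i_n}$ with distinct indices. This module is torsion free, so the coefficient vanishes. Reducing modulo $\theta$, we conclude that $f$ is an identity over $\Ft$.

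Every value of $f$ in $\eA$ therefore has the form $2b$, and is a torsion element. Then $b$ is a torsion element too, and $2b=0$ by Lemma~\ref{lem:tors}.
\end{proof}

\subsection{Concluding Remarks}

Theorems~\ref{thm:multi} and~\ref{thm:main} hold over every ring. Theorems~\ref{thm:half}, \ref{thm:two} and~\ref{thm:sat} together determine $I$ whenever $2$ is either zero or not a zero divisor.

Two points remain open. First, we have not found an explicit generating set when $2$ is neither zero nor invertible. Over $\Z$ we have only the description of Theorem~\ref{thm:sat}. Over rings such as $\Z/4\Z$, we know that no finite basis exists, and that $I/J$ is a $2$-primary torsion module supported on the shapes with an automorphism of order $2$ (Corollary~\ref{cor:aut}). Second, the families \eqref{famA}--\eqref{famC} are redundant, and it would be interesting to extract an independent basis from them.

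\begin{thebibliography}{DKV}

\bibitem[Be1]{Be1}
A.~Berele, \emph{Trace identities and $\mathbf Z/2\mathbf Z$-graded invariants}, Trans. Amer. Math. Soc. \textbf{309} (1988), 581--589.

\bibitem[Be2]{Be2}
A.~Berele, \emph{$GL_n$-invariant functions on $M_n(G)$}, Turkish J. Math. \textbf{46} (2022), 1667--1673.

\bibitem[CC]{CC}
A.~Connes and J.~Cuntz, \emph{Quasi homomorphismes, cohomologie cyclique et positivit\'e}, Comm. Math. Phys. \textbf{114} (1988), 515--526.

\bibitem[CQ]{CQ}
J.~Cuntz and D.~Quillen, \emph{Algebra extensions and nonsingularity}, J. Amer. Math. Soc. \textbf{8} (1995), 251--289.

\bibitem[DKV]{DKV}
G.~Dor, A.~Kanel-Belov and U.~Vishne, \emph{The Grassmann algebra in arbitrary characteristic and generalized sign}, arXiv:1501.02464. Journal version: \emph{The Grassmann algebra over arbitrary rings and minus sign in arbitrary characteristic}, Trans. Amer. Math. Soc. Ser. B \textbf{7} (2020), 227--253.

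\bibitem[FS]{FS}
B.~Feigin and B.~Shoikhet, \emph{On $[A,A]/[A,[A,A]]$ and on a $W_n$-action on the consecutive commutators of free associative algebras}, Math. Res. Lett. \textbf{14} (2007), 781--795.

\bibitem[Ka]{Ka}
A.~Kaufer, \emph{Superalgebra in characteristic $2$}, arXiv:1804.00824.

\bibitem[KR]{KR}
D.~Krakowski and A.~Regev, \emph{The polynomial identities of the Grassmann algebra}, Trans. Amer. Math. Soc. \textbf{181} (1973), 429--438.

\bibitem[Ve]{Ve}
S.~Venkatesh, \emph{Hilbert basis theorem and finite generation of invariants in symmetric tensor categories in positive characteristic}, Int. Math. Res. Not. (2016), no.~16, 5106--5133.

\end{thebibliography}

\end{document}
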